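\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,stmaryrd,esint,hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\erre}{\mathbb{R}}
\newcommand{\esse}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bi}{\mathfrak{b}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title[Almost Einstein hypersurfaces at the critical exponent]{Quantitative stability for almost Einstein hypersurfaces at the critical exponent}
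\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge3$ and let $\Sigma$ be a closed, connected hypersurface immersed in $\erre^{n+1}$. We prove that the scale-invariant $L^{n/2}$-norm of the traceless Ricci tensor controls the distance of the whole Riemann tensor from constant curvature, linearly and with a dimensional constant. No convexity, curvature bound or smallness is assumed, and the exponent cannot be lowered. The same norm bounds the Betti numbers. When it is small, $\Sigma$ is a topological sphere close to a round one. We also show that the traceless Ricci tensor controls the Weyl tensor and the negative part of the scalar curvature in $L^p$, for every $p>2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge3$ and let $x\colon\Sigma\to\erre^{n+1}$ be a smooth immersion of a closed, connected $n$-manifold, with induced metric $g$. By work going back to Thomas \cite{Thomas} and Fialkow \cite{Fialkow}, if the traceless Ricci tensor
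\[
E:=\Ric-\frac Rn\,g
\]
vanishes, then $\Sigma$ is a round sphere. The stability of this theorem was studied by Roth \cite{Roth}, for hypersurfaces whose Ricci tensor is close to a given positive constant. Gioffr\`e \cite{Gioffre} proved a linear estimate in terms of $\|E\|_{L^p}$ for convex hypersurfaces with bounded second fundamental form and diameter. De Rosa and Gioffr\`e \cite{DRG} replaced these hypotheses either by uniform convexity or, with a weaker estimate, by an $L^p$-bound on the second fundamental form for some $p>n$. In all these results the constants depend on some a priori control of the extrinsic curvature.

The model for what one hopes to prove is the theorem of De Lellis and M\"uller \cite{DLM}. For every closed, connected surface in $\erre^3$, the $L^2$-norm of the traceless second fundamental form controls the $L^2$-distance of the second fundamental form from a constant multiple of the metric. That norm is scale invariant, and nothing else is assumed. The scale-invariant norm of $E$ is the $L^{n/2}$-norm, and in this paper we prove the corresponding theorem in every dimension. We write:
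\begin{center}
\begin{tabular}{ll}
$\esse^n$, $\omega_n$ & unit sphere of $\erre^{n+1}$ and its volume.\\
$|F|$ & volume of a set $F$.\\
$\nu$, $A=d\nu$ & unit normal (possibly only local) and second fundamental form.\\
$K$ & Gauss--Kronecker curvature $\det A$.\\
$\overline R$, $R_\pm$ & average, positive and negative part of the scalar curvature.\\
$W$, $\owedge$ & Weyl tensor and Kulkarni--Nomizu product.\\
$d_H$ & Hausdorff distance.
\end{tabular}
\end{center}

\begin{teo}\label{Main}
Let $n\ge3$. There are positive constants $C$ and $\epsilon_0$, depending only on $n$, with the following property. Every closed, connected, immersed hypersurface $\Sigma$ in $\erre^{n+1}$ satisfies
\begin{equation}\label{MainEq}
\Big\|\Riem-\frac{\overline R}{2n(n-1)}\,g\owedge g\Big\|_{L^{n/2}(\Sigma)}\le C\,\|E\|_{L^{n/2}(\Sigma)}.
\end{equation}
If $\epsilon:=\|E\|_{L^{n/2}(\Sigma)}\le\epsilon_0$, then $\Sigma$ is homeomorphic to $\esse^n$. If moreover $\Sigma$ is scaled so that $|\Sigma|=\omega_n$, there are a unit normal $\nu$ and a vector $c\in\erre^{n+1}$ such that
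\begin{gather}
\big\|\Riem-\tfrac12 g\owedge g\big\|_{L^{n/2}}+\|x-c-\nu\|_{L^{n/2}}+\big\|\min\{|A-g|,1\}\big\|_{L^{n/2}}\le C\epsilon,\label{MainLin}\\
d_H\big(x(\Sigma),\,c+\esse^n\big)\le C\epsilon^{1/(3n+3)}.\label{MainHaus}
\end{gather}
\end{teo}

The proof also controls the topology when $E$ is large.

\begin{cor}\label{Betti}
Every closed, connected, immersed hypersurface in $\erre^{n+1}$, $n\ge3$, satisfies, for any field of coefficients,
\[
\sum_{i=1}^{n-1}b_i(\Sigma)\le C(n)\int_\Sigma|E|^{n/2},\qquad \int_\Sigma|K|\le\omega_n+C(n)\int_\Sigma|E|^{n/2}.
\]
\end{cor}

Both statements rest on the next inequality, which holds below the critical exponent as well.

\begin{teo}\label{Weyl}
Let $n\ge3$, and let either $2<p<\infty$ or $p=n/2$. Every closed, connected, immersed hypersurface in $\erre^{n+1}$ satisfies
\[
\|W\|_{L^p(\Sigma)}+\|R_-\|_{L^p(\Sigma)}\le C(n,p)\,\|E\|_{L^p(\Sigma)}.
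\]
\end{teo}

Inequality \eqref{MainEq} contains an almost Schur lemma with no curvature hypothesis. On abstract manifolds, such an inequality was proved in $L^2$ by De Lellis and Topping \cite{DLT} when $\Ric\ge0$, and by Ge and Wang \cite{GW} when $n=4$ and $R\ge0$. Theorem \ref{Weyl} removes all the geometric hypotheses, and an additional error term, from the estimate for the Weyl tensor in \cite[Proposition 2.2]{Gioffre}.

Bounds for the Betti numbers of a hypersurface by critical curvature norms are due to Shiohama and Xu \cite{SX}, who use $W$ and $E$ together, and to Onti and Vlachos \cite{OV}, who use $W$. Closest to Corollary \ref{Betti} is the work of Vlachos \cite{Vlachos}, who uses Ricci curvature and deduces a topological sphere theorem for almost Einstein hypersurfaces. The method of these papers is to integrate a pointwise bound for $K$ and apply the theory of Chern and Lashof \cite{CL}, and we use it too. For $E$ alone it needs further information, such as the sign of $R$. Indeed, for $n=4$ the principal curvatures $(1,1,-1,-1)$ give $E=0$, while $K\ne0$ and $W\neq0$, and there are similar examples for every $n\ge4$. In particular Theorem \ref{Weyl} has no pointwise version when $n\ge4$.

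Three examples show the limits of Theorem \ref{Main}.

\emph{The exponent cannot be lowered.} Take two spheres of radii $1$ and $2$, flatten a disc of radius $\rho$ on each while keeping $|A|\le C$, and join the discs by a fixed neck scaled by $\rho$. Then $\int|E|^p\le C\rho^{n-2p}\to0$ for $p<n/2$, while $R$ takes two different constant values on large sets. Using several necks one gets any first Betti number.

\emph{The codimension cannot be raised.} The product $\esse^{n-1}\times\rho\,\esse^1\subset\erre^{n+2}$ has $\int|E|^{n/2}=C\rho$ and $b_1=1$.

\emph{The truncation of $A-g$ is necessary.} Flatten a disc of radius $\rho$ on $\esse^n$ and replace it by the graph of $u(y)=\rho\ell\,\varphi(y/\rho)\sin(y_1/\ell)$, where $\varphi$ is a fixed bump function and $\ell\ll\rho$. For $i,j\ge2$ we have $u_{11}=O(\rho/\ell)$, $u_{1j}=O(1)$ and $u_{ij}=O(\ell/\rho)$. Hence $|\Riem|\le C$ and $\int|E|^p\le C\rho^n$ for every finite $p$, but $\int|A|\to\infty$ as $\ell\to0$. So the $W^{2,p}$-estimate for the immersion in \cite{Gioffre} does not survive without hypotheses.

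We do not claim that the exponent in \eqref{MainHaus} is optimal, and we do not determine the smooth structure of $\Sigma$.

The last example also shows the main difficulty. Intrinsic curvature does not see a second fundamental form of rank one, so the mean curvature is uncontrolled and the Michael--Simon inequality is of no help. The comparison theorems for integral Ricci bounds, such as those of \cite{Aubry}, need $p>n/2$. Our proof uses no Sobolev inequality and no volume comparison on $\Sigma$, and is split into six propositions. The first is an integral form of the fact that no metric has, at every point, the curvature tensor of a negative Einstein solution of the Gauss equation. The second applies this fact at every curvature scale, with cut-off functions obtained from an obstacle problem, and bounds $R_-$. The third uses Morse theory to show that nearly all the curvature lies on the boundary of the convex hull. The fourth bounds the volume of the remaining part through an identity in which the mean curvature cancels. The fifth transfers the problem to $\esse^n$ by the Gauss map and obtains the linear estimate. The sixth gives the Hausdorff distance.

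\subsection*{Notations and preliminary theorems}
The letter $C$ denotes a positive constant depending only on $n$, unless other arguments are shown. We identify symmetric $2$-tensors with endomorphisms, and $\Delta$ is the trace of the Hessian, also on tensors. The eigenvalues of $A$ are $\kappa_1,\dots,\kappa_n$.

\subsubsection*{Curvature identities}
The Gauss equation reads
\begin{equation}\label{Gauss}
\Riem=\tfrac12A\owedge A,\quad\text{that is,}\quad \Riem_{ijkl}=A_{ik}A_{jl}-A_{il}A_{jk},
\end{equation}
so that $\Ric=(\tr A)A-A^2$. Let $\mathcal R$ be the space of algebraic curvature tensors on $\erre^n$. For $Q\in\mathcal R$, we write $Q_{ij}\cdot T$ for the action of the skew-symmetric matrix $(Q_{ijkl})_{kl}$ on a tensor $T$, with the sign for which the Ricci identity is $[\nabla_i,\nabla_j]T=\Riem_{ij}\cdot T$. For $D\in\erre^n\otimes\mathcal R$, let $\bi D$ be the cyclic sum over the first three indices. On every Riemannian manifold,
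\begin{gather}
\bi(\nabla\Riem)=0,\qquad \nabla R=\frac{2n}{n-2}\divv E,\label{Bianchi}\\
\Delta\Riem=\mathcal L(\nabla^2\Ric)+\Riem*\Riem,\label{Weitz}
\end{gather}
where $\mathcal L$ is a universal linear map and $*$ a universal bilinear one (see \cite[Section 7]{Hamilton}).

\subsubsection*{Newton tensors}
For a symmetric endomorphism $L$, let $\sigma_k(L)$ be the $k$-th elementary symmetric function of its eigenvalues. We write $\sigma_k(L|i)$ and $\sigma_k(L|ij)$ when the indicated eigenvalues are omitted. The Newton tensor $T_k(L)$ has the same eigenvectors as $L$, with eigenvalues $\sigma_k(L|i)$. It satisfies $\tr(T_k(L)L)=(k+1)\sigma_{k+1}(L)$ and $T_{n-1}(L)L=(\det L)I$. If $L$ is a Codazzi tensor, then $\divv T_k(L)=0$ (see \cite{Reilly}).

\subsubsection*{Algebra of the Gauss equation}
Formula \eqref{Gauss} associates $\Riem$, $\Ric$, $R$ and $E$ with any symmetric matrix $A$. We set
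\[
\cN:=\big\{\tfrac12A\owedge A:\ (\tr A)A-A^2=-I\big\}\subset\mathcal R .
\]
This set is $O(n)$-invariant, so it makes sense in each tangent space of a Riemannian manifold. The next two lemmas are proved in the last section.

\begin{lemma}\label{AlgOne}
Let $A$ be a symmetric $n\times n$ matrix, $n\ge3$.
\begin{enumerate}
\item[(i)] We have $|\Riem|\le C|\Ric|$. For $m\ge2$ distinct indices, $|\kappa_{i_1}\cdots\kappa_{i_m}|\le C|\Riem|^{m/2}$.
\item[(ii)] There is $\eta_0(n)>0$ such that, if $|E|<\eta_0R$ and $\kappa:=\sqrt{R/(n(n-1))}$, then for one choice of sign $|A\mp\kappa I|\le C|E|/\kappa\le\kappa/2$.
\item[(iii)] If $n=3$, then $R_-\le C|E|$. If $n\ge4$, then $\cN$ is a non-empty finite union of $O(n)$-orbits, and $\dist(\Riem,\cN)\le C|\Ric+I|$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{AlgTwo}
Let $n\ge4$ and $Q\in\cN$. Then $\sum_{i,j}|Q_{ij}\cdot Q|^2\ge C^{-1}$. Moreover, every $D\in\erre^n\otimes\mathcal R$ satisfies
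\[
|D|\le C\big(|D^\perp|+|\bi D|\big),
\]
where $D^\perp$ is the component of $D$ orthogonal to $\erre^n\otimes T_Q\cN$.
\end{lemma}

Let $\cU:=\{|E|<\eta_0R\}\subset\Sigma$. By Lemma \ref{AlgOne},
\begin{equation}\label{Dich}
\begin{aligned}
&\text{on }\cU: && A\text{ is definite},\quad |W|\le C|E|,\quad|\Riem|^{n/2}\le C|K|;\\
&\text{on }\Sigma\setminus\cU: &&|\Riem|\le C(|E|+R_-).
\end{aligned}
\end{equation}

\subsubsection*{Morse theory}
Suppose that a Morse function on $\Sigma$ has $m_j$ critical points of index $j$. Then $m_j\ge b_j$, $m_0\le1+m_1$, $m_n\le1+m_{n-1}$ and $m_2-m_1+m_0\ge b_2-b_1+b_0$. If it has only two critical points, $\Sigma$ is homeomorphic to $\esse^n$ by Reeb's theorem (see \cite{Milnor}). For almost every $v\in\esse^n$ the height function $h_v:=\langle x,v\rangle$ is a Morse function. Its critical points are those where $\nu=\pm v$, and there its Hessian is $-\langle v,\nu\rangle A$. By the area formula, for measurable $F\subset\Sigma$,
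\begin{equation}\label{Count}
\int_{\esse^n}\#\{\text{critical points of }h_v\text{ in }F\}\,dv=2\int_F|K|.
\end{equation}

\subsubsection*{The obstacle problem}
We use the following standard result (see \cite[Chapter IV]{KS}). On a closed manifold it follows by penalizing the constraint, since the maximum principle bounds the Laplacian of the penalized solutions uniformly.

\begin{teo}\label{Obstacle}
Let $(M,g)$ be closed, $\theta\in C^\infty(M)$, and let $a<b$ be constants. The minimizer $u$ of $\int|\nabla u|^2+(u-\theta)^2$ under the constraint $a\le u\le b$ lies in $W^{2,q}$ for all $q<\infty$. Almost everywhere in $U:=\{a<u<b\}$ we have $-\Delta u=\theta-u$. Almost everywhere outside $U$ we have $\nabla u=0$, $\nabla^2u=0$ and $\theta\notin(a,b)$.
\end{teo}

\subsubsection*{Conformal geometry in dimension four}
On a closed, connected $4$-manifold, $\int(R^2-12|E|^2)$ is a conformal invariant, by the Chern--Gauss--Bonnet formula. By the solution of the Yamabe problem (see \cite{LP}), every conformal class contains a metric $\tilde g=u^2g$ whose scalar curvature $\tilde R$ is constant and satisfies $\tilde R\,|M|_{\tilde g}^{1/2}\le12\,\omega_4^{1/2}$. Here $-6\Delta u+Ru=\tilde Ru^3$.

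\section{Proof of the main theorem}

We first state the six propositions, and then deduce from them the results of the introduction. The first one is purely intrinsic.

\begin{prop}\label{Cartan}
Let $n\ge4$ and $\gamma>0$. Let $(M,g)$ be a closed $n$-manifold and $U\subset M$ a measurable set. Let $\chi\colon M\to[0,1]$ lie in $W^{2,q}$ for all $q<\infty$ and vanish outside $U$. Then
\[
\int_M\chi^4\le\gamma|U|+C(n,\gamma)\int_U\Big(\dist(\Riem,\cN)^2+|\nabla\chi|^4+|\nabla^2\chi|^2\Big).
\]
\end{prop}

From now on $\Sigma$ is a closed, connected, immersed hypersurface in $\erre^{n+1}$, and
\[
\delta:=\int_\Sigma|E|^{n/2},\qquad\epsilon:=\delta^{2/n}.
\]

\begin{prop}\label{Negative}
If $2<p<\infty$ or $p=n/2$, then $\|R_-\|_{L^p}\le C(n,p)\|E\|_{L^p}$.
\end{prop}

\begin{prop}\label{MorseProp}
Let $\Omega$ be the set of $v\in\esse^n$ for which $h_v$ is a Morse function with all its critical points in $\cU$, and let $\Gamma\subset\cU$ be the set of all these critical points. Then $h_v$ has exactly two critical points for $v\in\Omega$, and
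\[
\int_\Gamma|K|\le\omega_n,\qquad|\esse^n\setminus\Omega|+\int_{\Sigma\setminus\Gamma}|\Riem|^{n/2}+\sum_{i=1}^{n-1}b_i(\Sigma)\le C\delta .
\]
\end{prop}

When $\Sigma$ has a global unit normal, we put
\[
z:=|A-g|+|x-\nu|.
\]

\begin{prop}\label{Volume}
Suppose that $\Sigma$ has a global unit normal and that $|x|\le\Lambda_0$. For every measurable set $G\subset\{z\le1\}$, possibly empty,
\[
|\Sigma\setminus G|\le C(n,\Lambda_0)\Big(\int_{\Sigma\setminus G}|\Riem|^{n/2}+\int_Gz^{n-1}\Big).
\]
\end{prop}

\begin{prop}\label{GaussProp}
There is $\epsilon_1(n)>0$ with the following property. Suppose that $\epsilon\le\epsilon_1$ and $K\ne0$ almost everywhere. Then, after a translation, a dilation and a choice of the normal, $|x|\le C$ and there is a measurable set $G\subset\{z\le1/4\}$ on which $\nu$ is injective and such that
\begin{equation}\label{GaussEst}
\int_Gz^{n/2}+\int_{\Sigma\setminus G}\big(1+|\Riem|^{n/2}\big)+|\esse^n\setminus\nu(G)|\le C\delta .
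\end{equation}
Moreover $\big||G|-\omega_n\big|\le C\epsilon$.
\end{prop}

\begin{prop}\label{Hausdorff}
In the situation of Proposition \ref{GaussProp}, if $\epsilon_1$ is small enough, $d_H(x(\Sigma),\esse^n)\le C\epsilon^{1/(3n+3)}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{Weyl} and Corollary \ref{Betti}]
By \eqref{Dich} we have $|W|\le C(|E|+R_-)$ everywhere, so Theorem \ref{Weyl} follows from Proposition \ref{Negative}. Corollary \ref{Betti} follows from Proposition \ref{MorseProp}, since $|K|\le C|\Riem|^{n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
If $\epsilon$ is small, then $\Omega\neq\emptyset$ by Proposition \ref{MorseProp}, and $\Sigma$ is homeomorphic to $\esse^n$ by Reeb's theorem.

Assume for the moment that $K\ne0$ almost everywhere, and normalize $\Sigma$ as in Proposition \ref{GaussProp}. On $G$ the three quantities in \eqref{MainLin}, with $c=0$, are at most $Cz$. Outside $G$ they are at most $C(1+|\Riem|)$. So \eqref{GaussEst} gives \eqref{MainLin}, and Proposition \ref{Hausdorff} gives \eqref{MainHaus}. Since $\big||\Sigma|-\omega_n\big|\le C\epsilon$, the volume becomes $\omega_n$ after a dilation by a factor $1+O(\epsilon)$, which only changes the constants.

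The condition $K=0$ defines a proper algebraic subset of the space of $2$-jets. By Thom's transversality theorem, every immersion is therefore a $C^2$-limit of immersions with $K\neq0$ almost everywhere. Along a subsequence the normals and the centres $c$ converge, and the estimates pass to the limit. This proves \eqref{MainLin} and \eqref{MainHaus} with $\epsilon_0=\epsilon_1/2$.

Finally, H\"older's inequality gives $\|\overline R-\lambda\|_{L^{n/2}}\le\|R-\lambda\|_{L^{n/2}}$ for every constant $\lambda$. If $\epsilon\le\epsilon_0$, we take $\lambda=n(n-1)$ and obtain the scale-invariant inequality \eqref{MainEq} from \eqref{MainLin}. If $\epsilon>\epsilon_0$, Proposition \ref{MorseProp} and \eqref{Dich} give $\int|\Riem|^{n/2}\le C(1+\delta)\le C\delta$, and we take $\lambda=0$.
\end{proof}

\section{Proof of the propositions}

\subsection{Proof of Proposition \ref{Cartan}}
If the curvature tensor took its values in $\cN$, then Lemma \ref{AlgTwo} and the Bianchi identity would make it parallel, and the Ricci identity would give a contradiction. We repeat this argument for a regularization of the curvature tensor. The scheme of regularizing by an elliptic equation and then linearizing at a compact orbit is borrowed from the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}.

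We start from an estimate that needs no Sobolev constant. If $T$ is a tensor field with $|T|\le C$, lying in $W^{2,q}$ for all $q<\infty$, then
\begin{equation}\label{Cacc}
\int\chi^4\big(|\nabla^2T|^2+|\nabla T|^4\big)\le C\int\big(\chi^4|\Delta T|^2+\chi^4|\Riem|^2+|\nabla\chi|^4\big).
\end{equation}
By approximation we may take $T$ smooth. Put $X=\int\chi^4|\nabla^2T|^2$ and $Y=\int\chi^4|\nabla T|^4$, and let $H$ be the integral on the right of \eqref{Cacc}. One integration by parts gives
\[
Y\le C\int\big(\chi^4|\nabla T|^2|\nabla^2T|+\chi^3|\nabla\chi||\nabla T|^3\big),
\]
hence $Y\le C(X+H)$. Next, we integrate $\chi^4\langle\nabla_i\nabla_jT,\nabla_j\nabla_iT\rangle$ by parts twice, applying the Ricci identity to $\nabla T$, and we compare it with $\chi^4|\nabla^2T|^2$ by the Ricci identity for $T$. This gives
\begin{align*}
X&\le\int\chi^4|\Delta T|^2+C\int\Big(\chi^4|\Riem|\big(|\nabla T|^2+|\nabla^2T|\big)+\chi^3|\nabla\chi||\nabla T||\nabla^2T|\Big)\\
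&\le H+CH^{1/2}(X+Y)^{1/2}+CH^{1/4}Y^{1/4}X^{1/2}.
\end{align*}
Young's inequality yields \eqref{Cacc}.

Suppose now that the proposition fails for some $\gamma$. Then there is a sequence of data $(M,g,U,\chi)$ along which $\int\chi^4>\gamma|U|$, while the last integral in the statement is $o(|U|)$. We drop the index of the sequence, and we divide the volume measure by $|U|$ in all integrals and norms, so that $U$ has measure one. On $U$, let $Q$ be a measurable choice of a point of $\cN$ nearest to $\Riem$, and let $d=|\Riem-Q|$. Outside $U$, set $Q=0$ and $d=0$. Then
\[
\|d\|_2+\|\nabla\chi\|_4+\|\nabla^2\chi\|_2=o(1).
\]
We fix $t\in(0,1)$. The terms $o(1)$ below tend to zero for fixed $t$, and the constants $C$ do not depend on $t$. The operator $(1-t\Delta)^{-1}$ acts on fields of algebraic curvature tensors. It is a contraction in $L^2$ and, by the maximum principle, in $L^\infty$. Define
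\[
S:=(1-t\Delta)^{-1}Q,\qquad Z:=Q-S=-t\Delta S .
\]
Both fields are bounded by $C$, and $S\in W^{2,q}$ for all $q<\infty$.

\emph{Step 1: the bounds on $S$ do not depend on $t$.} Let $\Psi:=(1-t\Delta)^{-1}(\chi^2Z)$ and $\Phi:=\chi^2\Psi$. Then $|\Psi|\le C$, $\|\Psi\|_2\le\|\chi^2Z\|_2\le C$ and $\|\Delta\Psi\|_2\le C/t$. By \eqref{Cacc}, the norms $\|\chi^2\nabla^2\Psi\|_2$ and $\|\chi\nabla\Psi\|_4$ are bounded for fixed $t$. Hence $\|\nabla^2\Phi-\chi^2\nabla^2\Psi\|_2=o(1)$. In particular $\|\nabla^2\Phi\|_2$ is bounded for fixed $t$, and $(1-t\Delta)\Phi=\chi^4Z+o(1)$ in $L^2$. The field $\Phi$ and its derivatives vanish almost everywhere outside $U$. Since $\int\langle S,(1-t\Delta)\Phi\rangle=\int\langle Q,\Phi\rangle$, we get
\begin{align*}
\|\chi^2Z\|_2^2&=\int\langle Q-S,(1-t\Delta)\Phi\rangle+o(1)\\
&=-t\int\langle Q,\Delta\Phi\rangle+o(1)=-t\int\langle\Riem,\Delta\Phi\rangle+o(1).
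\end{align*}
In \eqref{Weitz} we may replace $\Ric$ by $\Ric+g$. On $U$ we have $|\Ric+g|\le Cd$ and $|\Riem|^2\le C(1+d^2)$. Therefore
\[
\Big|\int\langle\Riem,\Delta\Phi\rangle\Big|\le C\int_U\big(d\,|\nabla^2\Phi|+(1+d^2)|\Phi|\big)\le C\|\chi^2Z\|_2+o(1).
\]
It follows that $\|\chi^2Z\|_2\le Ct+o(1)$, and so $\|\chi^2\Delta S\|_2\le C+o(1)$. Using \eqref{Cacc} again, we obtain
\begin{equation}\label{Step1}
\|\chi^2Z\|_2\le Ct+o(1),\qquad\|\chi^2\nabla^2S\|_2+\|\chi\nabla S\|_4\le C+o(1).
\end{equation}
In particular $\int\chi^3|\nabla\chi||\nabla S|=o(1)$.

\emph{Step 2: $S$ is almost parallel.} Choose a smooth, compactly supported, $O(n)$-invariant function $\zeta$ on $\mathcal R$ that equals $\frac12\dist(\cdot,\cN)^2$ near $\cN$. At a point of $\cN$ its gradient vanishes, and its Hessian is the projection onto the normal space. So on $U$ the chain rule gives
\[
\Delta\,\zeta(S)\ge|(\nabla S)^\perp|^2-C|Z|\big(|\nabla S|^2+|\Delta S|\big),
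\]
where $\perp$ refers to $T_Q\cN$. We multiply by $\chi^4$ and integrate by parts. By \eqref{Step1}, $\int\chi^4|(\nabla S)^\perp|^2\le Ct+o(1)$. By the Bianchi identity and \eqref{Step1},
\begin{align*}
\int\chi^4|\bi(\nabla S)|^2&=\int\chi^4\big\langle\bi(\nabla(S-\Riem)),\bi(\nabla S)\big\rangle\\
&\le C\int(|Z|+d)\big(\chi^4|\nabla^2S|+\chi^3|\nabla\chi||\nabla S|\big)\le Ct+o(1).
\end{align*}
Lemma \ref{AlgTwo} now gives $\int\chi^4|\nabla S|^2\le Ct+o(1)$.

\emph{Step 3: the Ricci identity.} Since $S$ is bounded, Lemma \ref{AlgTwo} gives on $U$
\[
\sum_{i,j}\big\langle[\nabla_i,\nabla_j]S,\,S_{ij}\cdot S\big\rangle=\sum_{i,j}\big\langle\Riem_{ij}\cdot S,\,S_{ij}\cdot S\big\rangle\ge C^{-1}-C(|Z|+d).
\]
We multiply by $\chi^4$ and integrate the left-hand side by parts once. We find
\[
\int\chi^4\le C\int\Big(\chi^4\big(|Z|+d+|\nabla S|^2\big)+\chi^3|\nabla\chi||\nabla S|\Big)\le Ct+o(1).
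\]
For small $t$ this contradicts $\int\chi^4>\gamma$. \qed

\subsection{Proof of Proposition \ref{Negative}}
For $n=3$ the estimate holds pointwise, by Lemma \ref{AlgOne}. Let $n\ge4$ and put $\theta:=-R/n$, so that $\Ric=-\theta g+E$. We have to treat the case $p>2$ and the case $n=4$, $p=2$.

\subsubsection*{The case $p>2$}
We first work at the level $\theta\approx1$. Let $0<\eta\le1/10$. Let $u$ and $U$ be given by Theorem \ref{Obstacle} with $a=1-2\eta$ and $b=1+2\eta$, and set
\[
\cE:=\int_U|E|^2,\qquad I:=\int\big((\Delta u)^2+|\nabla u|^2\big).
\]
As in \cite{DLT}, we test the contracted Bianchi identity with a gradient. Since $(\theta-u)\Delta u=-(\Delta u)^2$ almost everywhere, and $\nabla^2u$ vanishes outside $U$,
\[
I=\int\langle\nabla\theta,\nabla u\rangle=\frac2{n-2}\int\langle E,\nabla^2u\rangle\le C\cE^{1/2}\|\nabla^2u\|_2 .
\]
Since $u$ is bounded, an integration by parts gives $\|\nabla u\|_4^2\le C\|\nabla^2u\|_2$. On $U$ we have $\theta=u-\Delta u$, hence $|\Ric|\le C(1+|\Delta u|+|E|)$. By Bochner's formula,
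\[
\|\nabla^2u\|_2^2=\int\big((\Delta u)^2-\Ric(\nabla u,\nabla u)\big)\le CI+C\big(I^{1/2}+\cE^{1/2}\big)\|\nabla^2u\|_2 .
\]
Thus $\|\nabla^2u\|_2^2\le C(I+\cE)$, and we conclude that
\begin{equation}\label{uEst}
\int_U(\theta-u)^2+\int\big(|\nabla^2u|^2+|\nabla u|^4\big)\le C\cE .
\end{equation}

Consider the sets $P:=\{|\theta-1|\le\eta/2\}$ and $P':=\{|\theta-1|\le3\eta\}$. On $U\setminus P'$ we have $|\theta-u|>\eta$, so
\begin{equation}\label{Usize}
|U|\le|P'|+C\eta^{-2}\cE .
\end{equation}
For $\beta>0$ we have $\cE\le\int_{\{|E|>\beta\}}|E|^2+\beta^2|U|$. If $\beta/\eta$ is smaller than a dimensional constant, this and \eqref{Usize} give
\begin{equation}\label{Esize}
\cE\le2\int_{\{|E|>\beta\}}|E|^2+2\beta^2|P'| .
\end{equation}

Let $\chi:=\chi_0((u-1)/\eta)$, where $\chi_0\in C_c^\infty((-2,2);[0,1])$ equals $1$ on $[-1,1]$. By Theorem \ref{Obstacle}, almost every point of $P$ lies in $U$. At such a point either $\chi=1$ or $|\theta-u|>\eta/2$. Hence $|P|\le\int\chi^4+C\eta^{-2}\cE$. On $U$, Lemma \ref{AlgOne}(iii) gives
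\[
\dist(\Riem,\cN)\le C\big(\eta+|\theta-u|+|E|\big).
\]
By Proposition \ref{Cartan} and \eqref{uEst},
\[
|P|\le\big(\gamma+C(n,\gamma)\eta^2\big)|U|+C(n,\gamma,\eta)\,\cE .
\]
Given $\gamma\in(0,1)$, we choose first $\eta$ and then $\beta$ small, depending only on $n$ and $\gamma$. Then \eqref{Usize} and \eqref{Esize} yield
\[
|P|\le3\gamma|P'|+C(n,\gamma)\int_{\{|E|>\beta\}}|E|^2 .
\]
Applying this to all dilations of $\Sigma$, we obtain for every $\lambda>0$
\[
\big|\{|\theta-\lambda|\le\eta\lambda/2\}\big|\le3\gamma\,\big|\{|\theta-\lambda|\le3\eta\lambda\}\big|+\frac{C(n,\gamma)}{\lambda^2}\int_{\{|E|>\beta\lambda\}}|E|^2 .
\]
We multiply by $\lambda^{p-1}$ and integrate over $(0,\infty)$. For $0<s\le3/10$, the integral of $\lambda^{p-1}$ over $\{\lambda>0:|\theta-\lambda|\le s\lambda\}$ is comparable to $s\,\theta_+^p$, with constants depending only on $p$. Since $p>2$, the last term is integrable at $\lambda=0$, and
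\[
\eta\int\theta_+^p\le C(p)\,\gamma\,\eta\int\theta_+^p+C(n,p,\gamma)\int|E|^p .
\]
It remains to choose $\gamma$ so that $C(p)\gamma\le1/2$.

\subsubsection*{The case $n=4$, $p=2$}
Here the integration in $\lambda$ would diverge logarithmically. Instead we bring all levels to one by a conformal change. The comparison with a Yamabe metric is taken from Gursky \cite{Gursky} and Ge--Wang \cite{GW}. Let $\tilde g=u^2g$ be the metric recalled in the preliminaries. Conformal invariance gives
\begin{equation}\label{Conf}
\int R^2\,dV-\int\tilde R^2\,d\tilde V=12\int|E|^2\,dV-12\int|\tilde E|^2\,d\tilde V .
\end{equation}

Suppose that $\tilde R\ge0$. Then $\int R^2\le144\,\omega_4+12\int|E|^2$. Every height function has a maximum and a minimum, so by \eqref{Count} the integral of $K$ over the set where $A$ is semidefinite is at least $\omega_4$. On this set $R\ge12K^{1/2}$, by the inequality of arithmetic and geometric means. Hence $\int R_+^2\ge144\,\omega_4$, and $\int R_-^2\le12\int|E|^2$.

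Suppose that $\tilde R<0$, and scale $u$ so that $\tilde R=-4$. Multiplying the equation for $u$ by $u$ and integrating, we get $\int\theta u^2\ge\int u^4$. So $\int(\theta-u^2)^2\le\int\theta^2-\int u^4$, and \eqref{Conf} gives
\begin{equation}\label{Conf2}
\int(\theta-u^2)^2\,dV+\frac34\int|\tilde E|^2\,d\tilde V\le\frac34\int|E|^2\,dV .
\end{equation}
We compare curvature tensors through their components in a $g$-orthonormal frame $(e_i)$ and in the $\tilde g$-orthonormal frame $(u^{-1}e_i)$. The tensors $\widetilde{\Riem}$ and $u^{-2}\Riem$ have the same Weyl part. Their Ricci contractions are $-I+\tilde E$ and $-I+u^{-2}\big(E-(\theta-u^2)I\big)$. The second tensor has the form \eqref{Gauss}, with $A/u$ in place of $A$. So Lemma \ref{AlgOne}(iii) gives
\[
\dist(\widetilde{\Riem},\cN)\le C|\tilde E|+Cu^{-2}\big(|E|+|\theta-u^2|\big).
\]
We apply Proposition \ref{Cartan} to $\tilde g$, with $\chi\equiv1$ and $\gamma=1/2$. Since $d\tilde V=u^4dV$, \eqref{Conf2} yields $\int u^4\le C\int|E|^2$. Using \eqref{Conf2} once more, we get $\int\theta^2\le C\int|E|^2$. \qed

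\subsection{Proof of Proposition \ref{MorseProp}}
By \eqref{Dich} and Proposition \ref{Negative} with $p=n/2$,
\begin{equation}\label{offU}
\int_{\Sigma\setminus\cU}|\Riem|^{n/2}\le C\delta .
\end{equation}
For a Morse function $h_v$, let $m(v)$ be the number of its critical points and $m'(v)$ the number of those outside $\cU$. By \eqref{Count} and \eqref{offU}, $\int_{\esse^n}m'\le C\delta$. As $m'\ge1$ almost everywhere outside $\Omega$, we get $|\esse^n\setminus\Omega|\le C\delta$.

Since $A$ is definite on $\cU$, all critical points of index $1,\dots,n-1$ lie outside $\cU$. The Morse inequalities give
\[
\sum_{i=1}^{n-1}b_i\le m'(v),\qquad m(v)\le2+2m'(v).
\]
Integrating the first inequality bounds the Betti numbers. The second shows that $m=2$ on $\Omega$, and that $m\le4m'$ almost everywhere outside $\Omega$. Since $\Omega=-\Omega$, formula \eqref{Count} gives $\int_\Gamma|K|=|\Omega|\le\omega_n$ and $\int_{\Sigma\setminus\Gamma}|K|\le C\delta$. By \eqref{Dich}, the last inequality bounds the integral of $|\Riem|^{n/2}$ over $\cU\setminus\Gamma$. The rest of $\Sigma\setminus\Gamma$ is covered by \eqref{offU}. \qed

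\subsection{Proof of Proposition \ref{Volume}}
Let $h:=\langle x,\nu\rangle$ and $y:=x-h\nu$. Then $\nabla h=Ay$ and $\nabla y=L:=I-hA$. For every constant $s$ the tensor $I-sA$ is Codazzi, so its Newton tensors are divergence free. Hence the divergence of $T_k(L)$ comes only from differentiating $h$. In an eigenframe of $A$, for $1\le k\le n-1$,
\begin{equation}\label{Div}
\divv\big(T_k(L)y\big)=(k+1)\sigma_{k+1}(L)-\sum_{i\ne j}\kappa_i\kappa_j\,\sigma_{k-1}(L|ij)\,y_i^2 .
\end{equation}
Consider the function
\[
J:=\divv\Big(\frac1{n-1}T_{n-2}(L)y-\frac{n-1}nT_{n-1}(L)y\Big),
\]
whose integral is zero. The first term of \eqref{Div} contributes to $J$ the quantity
\[
\sigma_{n-1}(L)-(n-1)\sigma_n(L)=\sum_{m=0}^n(-1)^m(1-m)\,h^m\sigma_m(A).
\]
The constant term of this sum is $1$, and \emph{the term linear in $A$ vanishes}. Expanding also the second term of \eqref{Div}, we see that $J-1$ is a combination of products of $m$ principal curvatures with distinct indices, where $2\le m\le n$. The coefficients are bounded by $C(n,\Lambda_0)$. By Lemma \ref{AlgOne}(i) and Young's inequality,
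\[
J\ge\tfrac12-C(n,\Lambda_0)|\Riem|^{n/2}\qquad\text{on }\Sigma .
\]
On $G$ we have $|A|\le C$ and $|L|+|y|\le Cz$, so \eqref{Div} gives $|J|\le Cz^{n-1}$ there. The proposition follows from $\int_{\Sigma\setminus G}J=-\int_GJ$. \qed

\subsection{Proof of Proposition \ref{GaussProp}}
In this subsection $p=n/2$, and $\delta$ is small. By Proposition \ref{MorseProp} and Reeb's theorem $\Sigma$ is simply connected, so it has a global unit normal. We dilate and translate so that $x(\Sigma)$ has diameter $1$ and contains the origin. Proposition \ref{Volume} with $G=\emptyset$, together with Proposition \ref{MorseProp} and \eqref{Dich}, gives $|\Sigma|\le C$.

\emph{Step 1: transfer to the sphere.} For a regular value $v$ of the Gauss map, define
\[
\xi(v):=\sum_{\nu(q)=v}\sgn K(q)\,x(q),\qquad B(v):=\sum_{\nu(q)=v}\sgn K(q)\,A_q^{-1}.
\]
Here $B(v)$ is a symmetric endomorphism of $T_v\esse^n=v^\perp$. Since $KA^{-1}=T_{n-1}(A)$, the area formula shows that $\xi$ and $B$ are integrable. For a tangent vector field $Y$ on $\esse^n$ we have $\divv\big(T_{n-1}(A)\,Y\circ\nu\big)=K\,(\divv Y)\circ\nu$. As $K\ne0$ almost everywhere,
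\[
\int_{\esse^n}\xi\,\divv Y=\int_\Sigma x\,K\,(\divv Y)\circ\nu=-\int_\Sigma T_{n-1}(A)\,Y\circ\nu=-\int_{\esse^n}BY .
\]
Thus $\xi\in W^{1,1}$ and $d\xi=B$. Since $B$ is tangential, the function $\phi:=\langle\xi,v\rangle$ lies in $W^{2,1}$, and
\[
\xi=\nabla\phi+\phi\,v,\qquad B=\nabla^2\phi+\phi I .
\]

\emph{Step 2: a linear estimate.} Let $\mathring B$ be the traceless part of $B$, and set
\[
r:=\fint\phi,\qquad c:=\fint\xi,\qquad w:=|B-rI|+|\xi-c-rv|,\qquad\Lambda:=\int_{\esse^n}\min\{w,1\}^p .
\]
We claim that, for every decomposition $\mathring B=B_1+B_2$ with $B_1\in L^p$,
\begin{equation}\label{Mixed}
\Lambda\le C\int|B_1|^p+C\int|B_2| .
\end{equation}
The Codazzi equation was used in this way in \cite{Perez,Gioffre}, and estimates with mixed growth appear in \cite{CDM}. To prove the claim we may assume that $\phi$ is smooth, by approximating it in $W^{2,1}$ and keeping $B_1$ fixed. Then $\divv B=\nabla\tr B$, and so
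\[
B-rI=\mathring B+\frac1{n-1}\big(\Delta^{-1}\divv\divv\mathring B\big)I,\qquad\xi-c-rv=\Delta^{-1}\divv(B-rI).
\]
In the second formula $B-rI$ is regarded as an $\erre^{n+1}$-valued $1$-form. Both quantities are thus obtained from $\mathring B$ by fixed classical pseudodifferential operators of order at most zero on $\esse^n$. Such operators are bounded on $L^p$ and of weak type $(1,1)$ (see \cite[Chapter 13]{Taylor}). So $w\le w_1+w_2$, with $\|w_1\|_p\le C\|B_1\|_p$ and $|\{w_2>s\}|\le C\|B_2\|_1/s$. Since $p>1$, integrating in $s\in(0,1)$ gives $\int\min\{w_2,1\}^p\le C\|B_2\|_1$. This proves \eqref{Mixed}.

Let $F:=\Sigma\setminus\{q\in\Gamma:\kappa(q)\ge1/2\}$, with $\kappa$ as in Lemma \ref{AlgOne}(ii). We let $B_2$ be the contribution to $\mathring B$ of the points of $F$, and $B_1$ that of the other points. On $\Gamma$, the traceless part of $A^{-1}$ is at most $C|E|\kappa^{-3}$, and $|K|\le C\kappa^n$. Each $v$ has at most two preimages in $\Gamma$. Hence
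\[
\int|B_1|^p\le C\int_{\Sigma\setminus F}|E|^p\kappa^{n-3p}\le C\delta .
\]
By Lemma \ref{AlgOne}(i), Young's inequality and Proposition \ref{MorseProp}, for every $\gamma>0$,
\[
\int|B_2|\le C\int_{\Sigma\setminus\Gamma}|\Riem|^{(n-1)/2}+C\int_{F\cap\Gamma}|E|\le\gamma|F|+C(n,\gamma)\delta .
\]
Therefore
\begin{equation}\label{LambdaEst}
\Lambda\le C\gamma|F|+C(n,\gamma)\delta\qquad\text{for every }\gamma>0 .
\end{equation}
Since $|F|\le C$, we can make $\Lambda$ as small as we wish by taking $\epsilon_1$ small.

\emph{Step 3: radius and orientation.} Let $\tau=1/100$ and
\[
\Omega':=\{v\in\Omega:\ w(v)\le\tau,\ w(-v)\le\tau\}.
\]
Then $|\esse^n\setminus\Omega'|\le C(\delta+\Lambda)$. For $v\in\Omega'$, let $q_+$ and $q_-$ be the maximum and the minimum point of $h_v$, and let $s_\pm\in\{1,-1\}$ be the sign of $A$ at $q_\pm$. Then
\[
\nu(q_+)=s_+v,\qquad\nu(q_-)=-s_-v,\qquad\sgn K(q_\pm)=s_\pm^n,
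\]
and no other point has normal $\pm v$. Computing the degree of $\nu$ at $v$ and at $-v$, we find $s_+^{n+1}=s_-^{n+1}$. Consequently
\[
\xi(v)-\xi(-v)=s_+^{n+1}\big(x(q_+)-x(q_-)\big).
\]
Let $\ell(v):=\max h_v-\min h_v$ be the width. Taking the scalar product with $v$, we obtain
\begin{equation}\label{Width}
\big|2r-s_+^{n+1}\ell(v)\big|\le2\tau\qquad\text{for }v\in\Omega'.
\end{equation}
The diameter is $1$, so $\ell\le1$ everywhere and $\ell\ge1/2$ on a spherical cap of fixed size. This cap meets $\Omega'$ if $\epsilon_1$ is small. Hence $1/5\le|r|\le3/5$.

For $v\in\Omega'$ it follows that $B(v)\ne0$ and $B(-v)\ne0$. So both $v$ and $-v$ are attained by $\nu$, which means that $s_+=s_-=:s$. Then $\deg\nu=s^n$, and $\sgn r=s^{n+1}$ by \eqref{Width}. Thus $s=\deg\nu\cdot\sgn r$ does not depend on $v\in\Omega'$. Reversing $\nu$ replaces $\xi(v)$ by $(-1)^n\xi(-v)$ and $w(v)$ by $w(-v)$, so it leaves $\Omega'$ and $\Lambda$ unchanged. We may therefore assume that $s=1$ and $r>0$.

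\emph{Step 4: absorption.} Let $G:=\nu^{-1}(\Omega')$. By Step 3, $\nu\colon G\to\Omega'$ is a bijection, and on $G$
\[
|A^{-1}-rI|+|x-c-r\nu|=w\circ\nu\le\tau .
\]
The principal curvatures on $G$ thus lie between $1$ and $6$, and $G\cap F=\emptyset$. The rescaled immersion $(x-c)/r$ is bounded by $C$. Its function $z$ satisfies $z\le6\,w\circ\nu\le1/4$ on $G$, so that $\int_Gz^p\le C\Lambda$. Moreover, by \eqref{Dich}, \eqref{Count} and Proposition \ref{MorseProp},
\[
\int_{\Sigma\setminus G}|\Riem|^p\le C\delta+C\int_{\Gamma\setminus G}|K|=C\delta+C|\Omega\setminus\Omega'|\le C(\delta+\Lambda).
\]
We apply Proposition \ref{Volume} to the rescaled immersion. Since $n-1\ge p$,
\[
|F|\le|\Sigma\setminus G|\le C(\delta+\Lambda).
\]
Inserting this in \eqref{LambdaEst} and choosing $\gamma$ small, we get $\Lambda\le C\delta$. All the terms of \eqref{GaussEst} were bounded above by $C(\delta+\Lambda)$, so \eqref{GaussEst} holds for the rescaled immersion. For that immersion $|G|\le C$ and $|\nu(G)|=\int_GK=|G|+O(\int_Gz)$. H\"older's inequality then gives $\big||G|-\omega_n\big|\le C\epsilon$. \qed

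\subsection{Proof of Proposition \ref{Hausdorff}}
Let $\beta:=\max_{v\in\esse^n}\dist(v,x(\Sigma))$, so that $\beta\le C$. The set of $v\in\esse^n$ at distance at least $\beta/2$ from $x(\Sigma)$ has measure at least $C^{-1}\beta^n$. Each such $v$ either lies outside $\nu(G)$ or is the normal at a point of $G$ where $z\ge\beta/2$. By \eqref{GaussEst} we get $\beta^{3n/2}\le C\delta$, that is, $\beta\le C\epsilon^{1/3}$.

It remains to exclude thin parts of $\Sigma$ far from the sphere. For $0<t\le1/4$, let $N_t$ and $S_t$ be the open $t$-neighbourhoods of $x(\Sigma)$ and of $\esse^n$ in $\erre^{n+1}$. We claim that
\begin{equation}\label{Tube}
|N_t|\le|S_t|+C\epsilon .
\end{equation}

For almost every $y\in N_t$, the function $|x-y|^2$ is a Morse function on $\Sigma$ with $t^2$ as a regular value. Let $m_j(y)$ be the number of its critical points of index $j$, and $m_j^t(y)$ the number of those with $|x-y|<t$. Since $\Sigma$ is a topological sphere, $m_2-m_1+m_0\ge1$. The sublevel set $\{|x-y|\le t\}$ is non-empty and $\Sigma$ is connected, so the relative Morse inequality gives $m_1-m_1^t\ge m_0-m_0^t$. Adding the two,
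\begin{equation}\label{MorseTube}
1\le m_0^t-m_1^t+m_2 .
\end{equation}

A point $q$ is critical exactly when $y=x(q)-s\nu(q)$ for some $s$, and then $|s|\le C$. The Hessian at $q$ is $2(I-sA)$, and the map $(q,s)\mapsto x-s\nu$ has Jacobian $|\det(I-sA)|$. We estimate this Jacobian at critical points of index at least $2$.

Outside $G$, we use that two of the numbers $s\kappa_i$ exceed $1$, and that for these $|1-s\kappa_i|\le|s\kappa_i|$. Lemma \ref{AlgOne}(i) then gives $|\det(I-sA)|\le C(1+|\Riem|^{n/2})$. On $G$, the index is $0$ when $|s|<t$. If the index equals $2$, then $I-sA$ is indefinite because $n\ge3$. All its eigenvalues are then $O(z)$, and $|\det(I-sA)|\le Cz^n$. By the area formula and \eqref{GaussEst},
\[
\int_{N_t}\Big(m_2+\sum_{j\ge2}m_j^t\Big)dy\le C\delta .
\]
Integrating \eqref{MorseTube}, we obtain
\[
|N_t|\le\int_{N_t}\sum_j(-1)^jm_j^t\,dy+C\delta=\int_\Sigma\int_{-t}^t\det(I-sA)\,ds\,dV+C\delta .
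\]
In the inner integral the odd powers of $s$ drop out, and with them the mean curvature. So the inner integral is at most $C(1+|\Riem|^{n/2})$, and $\Sigma\setminus G$ contributes at most $C\delta$. On $G$ we have $\det(I-sA)=(1-s)^n+O(z)$, so $G$ contributes at most $\omega_n\int_{-t}^t(1-s)^nds+C\epsilon=|S_t|+C\epsilon$. This proves \eqref{Tube}.

Now let $x_0\in x(\Sigma)$ be at distance $d>0$ from $\esse^n$, and let $t:=\min\{d/2,1/4\}$. If $t>\beta$, then $N_t$ contains $S_{t-\beta}$ and the ball of radius $t$ around $x_0$, and these two sets are disjoint. So \eqref{Tube} gives $t^{n+1}\le C(\epsilon+\beta)\le C\epsilon^{1/3}$. The same bound is clear if $t\le\beta$. For small $\epsilon$ it forces $t<1/4$, and hence $d=2t\le C\epsilon^{1/(3n+3)}$. \qed

\section{Proof of the computational lemmas}

We take $A$ diagonal and write $H=\sum_i\kappa_i$. The eigenvalues of $\Ric$ are $\rho_i=\kappa_i(H-\kappa_i)$, and $|\Riem|$ is comparable to $\max_{i\ne j}|\kappa_i\kappa_j|$.

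\subsubsection*{The Einstein solutions}
Let $\rho=\pm1$, and suppose that $\rho_i=\rho$ for all $i$. Then every $\kappa_i$ is a root of $t^2-Ht+\rho$. If all the $\kappa_i$ are equal, then $\rho=1$ and $A=\pm(n-1)^{-1/2}I$. Otherwise they take two values $a>b$, with multiplicities $k$ and $n-k$. From $a+b=H$ and $ab=\rho$ we get $(k-1)a+(n-k-1)b=0$. The two coefficients are non-negative and, since $n\ge3$, not both zero. As $ab\ne0$, both are positive. Thus
\begin{equation}\label{NegSol}
\rho=-1,\qquad2\le k\le n-2,\qquad a=\sqrt{\frac{n-k-1}{k-1}},\qquad b=-\frac1a .
\end{equation}
Conversely, these values are solutions.

At each solution the map $(\kappa_i)\mapsto(\rho_i)$ is a local diffeomorphism. Indeed, the kernel of its differential is given by $\kappa_i\dot H+(H-2\kappa_i)\dot\kappa_i=0$. At an umbilical solution this reads $\dot H+(n-2)\dot\kappa_i=0$, and summing over $i$ gives $\dot H=0$. At a solution \eqref{NegSol} it gives $\dot\kappa_i=|\kappa_i|\dot H/(a-b)$. Since $\sum_i|\kappa_i|\ge2(a-b)$, summing over $i$ again gives $\dot H=0$. In both cases all the $\dot\kappa_i$ vanish.

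\subsubsection*{Proof of Lemma \ref{AlgOne}}
For the first inequality in (i), we may assume that $\kappa_1=1=\max_i|\kappa_i|$. Let $e:=\max_i|\rho_i|$. Since $|\Riem|\le C$, it suffices to consider small $e$. Then $|H-1|\le e$ and $|\kappa_j(1-\kappa_j)|\le2e$, so each $\kappa_j$ is within $4e$ of $0$ or of $1$. Since $|\sum_{j\ge2}\kappa_j|\le e$, all the $\kappa_j$ with $j\ge2$ are within $4e$ of $0$. Hence $|\Riem|\le Ce$. The second inequality in (i) follows from
\[
(\kappa_{i_1}\cdots\kappa_{i_m})^2=(\kappa_{i_1}\kappa_{i_2})(\kappa_{i_2}\kappa_{i_3})\cdots(\kappa_{i_m}\kappa_{i_1}).
\]

Next, let $\rho=\pm1$ and $|\Ric-\rho I|\le1/(2n)$. We show that $|A|\le C$. Suppose that $|\kappa_1|=\max_i|\kappa_i|\ge1$. By (i) we have $\kappa_j=O(1/|\kappa_1|)$ for $j\ge2$, and so $\rho_j=\kappa_1\kappa_j+O(\kappa_1^{-2})$. Therefore $\rho_1=\sum_{j\ge2}\rho_j+O(\kappa_1^{-2})$. This gives $n-2\le\frac12+C\kappa_1^{-2}$, which bounds $|\kappa_1|$.

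By compactness and the inverse function theorem, there is then $e_0(n)>0$ with the following property. If $|\Ric-\rho I|\le e_0$, there is a solution $A_0$ of $\Ric=\rho I$ with
\[
|A-A_0|\le C|\Ric-\rho I| .
\]
For $\rho=1$ this gives (ii), after scaling to $R=n$. For $\rho=-1$ and $n=3$ there is no solution, so $|\Ric+I|>e_0$ for every $A$. By scaling, $R_-\le C|E|$. For $\rho=-1$ and $n\ge4$, the description of $\cN$ follows from \eqref{NegSol}, and we have just proved the estimate in (iii) when $|\Ric+I|\le e_0$. In the remaining case, (i) gives $\dist(\Riem,\cN)\le C(1+|\Ric|)\le C|\Ric+I|$. \qed

\subsubsection*{Proof of Lemma \ref{AlgTwo}}
Since $\cN$ consists of finitely many orbits, it is enough to consider one $Q=\frac12A\owedge A$, with $A$ diagonal as in \eqref{NegSol}. The space $T_Q\cN$ consists of the tensors $A\owedge B$ with $B=[\Xi,A]$ and $\Xi$ skew-symmetric. Such a $B$ is symmetric, and $B_{ij}=0$ whenever $\kappa_i=\kappa_j$.

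Choose $i$ and $j$ with $\kappa_i=a$ and $\kappa_j=b$. Then $Q_{ij}$ generates the rotations of the plane spanned by $e_i$ and $e_j$. So $Q_{ij}\cdot Q=A\owedge B$ with $B_{ij}=\pm(a-b)$. For $m\ne i,j$ we have $(A\owedge B)_{imjm}=\kappa_mB_{ij}\ne0$. This proves the first assertion.

For the second, it suffices to show that $D^\perp=0$ and $\bi D=0$ imply $D=0$. Write $D_m=A\owedge B_m$, with each $B_m$ as above. We use the argument by which Thomas \cite{Thomas2} derived the Codazzi equation from the Gauss equation. Introduce the forms
\[
\alpha^k:=\kappa_ke^k,\qquad\beta^k:=\sum_{m,i}(B_m)_{ik}\,e^m\wedge e^i .
\]
The $\alpha^k$ form a basis, and $\bi D=0$ reads
\begin{equation}\label{Forms}
\beta^k\wedge\alpha^l=\beta^l\wedge\alpha^k\qquad\text{for all }k,l .
\end{equation}
Hence $\beta^k\wedge\alpha^k\wedge\alpha^l=0$ for all $l$. Since $n\ge4$, this forces $\beta^k\wedge\alpha^k=0$, so $\beta^k=\alpha^k\wedge\gamma^k$ for some $1$-form $\gamma^k$. Now \eqref{Forms} becomes $\alpha^k\wedge\alpha^l\wedge(\gamma^k+\gamma^l)=0$. That is, $\gamma^k(e_m)=-\gamma^l(e_m)$ whenever $k,l,m$ are distinct. There are at least three indices different from $m$, so $\gamma^k(e_m)=0$ for all $k\ne m$. Therefore $\beta^k=0$ for every $k$.

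This means that $(B_m)_{ik}$ is symmetric in all three indices. Among any three indices, two correspond to the same eigenvalue of $A$, and so $(B_m)_{ik}=0$. Thus $D=0$. \qed

\end{document}
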